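\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of heat kernel estimates]{A short proof of the heat kernel estimates on manifolds with ends with mixed boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided heat kernel estimate of Dautenhahn and Saloff-Coste for manifolds with ends with mixed boundary condition. We compare the heat kernel with a convolution in time and estimate the one unknown factor by a quadratic inequality. The proof starts from the known estimates on a single uniform domain and does not use the gluing theorem of Grigor'yan and Saloff-Coste.
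\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In \cite{GS1,GS5}, Grigor'yan and Saloff-Coste estimated the heat kernel of a non-parabolic connected sum $M=M_1\#\cdots\#M_k$ whose summands satisfy the parabolic Harnack inequality. Dautenhahn and Saloff-Coste \cite{DS} extended this work to the case where part of the boundary of $M$ carries the Dirichlet condition and the rest carries the Neumann condition. Their main result, \cite[Theorem 4.4]{DS}, appears below as Theorem \ref{main}.

Its proof has two layers. The first constructs a positive harmonic function $h$ by studying Green functions, with separate arguments for parabolic and non-parabolic ends. The second shows that the $h$-transform has non-parabolic Harnack ends and appeals to the proofs in \cite{GS5}. Those proofs rest in turn on estimates of hitting probabilities and their time derivatives \cite{GS2}, on exterior Dirichlet heat kernels \cite{GS3}, and on surgery of Faber--Krahn inequalities \cite{GS6}. The purpose of this paper is to replace both layers by a direct argument, with the same hypotheses and the same conclusion.

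A particular case shows what has to be explained. Join several planar cones of apertures $\alpha_i>0$ and impose the Dirichlet condition on their sides. At a fixed point $o$, the heat kernel $p(t,o,o)$ then decays like $t^{-1-\pi/\max_i\alpha_i}$. The Dirichlet heat kernel of the widest cone gives the lower bound at once. The difficulty is to show that repeated passages from one cone to another do not slow the decay, and then to follow this effect as the two points move out along the ends.

\subsection{Description of the Method}
As in \cite{DS}, we work with the kernel $p_h(t,x,y)=p(t,x,y)/(h(x)h(y))$. Let $P_t$ be its semigroup, and let $Q_t$, with kernel $q$, be the semigroup killed on the central part of $M$. The kernel $q$ lives on the separate ends, so it is known from the work of Gyrya and Saloff-Coste \cite{GyS}. Let $g$ be the indicator function of a compact neighborhood of the central part, and put
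\[ a_x(t)=Q_tg(x),\qquad f(t)=\langle P_tg,g\rangle .\]
The proof rests on two observations.

First, up to bounded shifts of time, $p_h$ lies between constant multiples of $q+a_x*f*a_y$ and $q+a_x*a_y+a_x*f*a_y$, where $*$ is convolution in time. The upper bound is one application of the maximum principle. The lower bound is a telescoping integral.

Second, taking $L^2$ norms in the same comparison gives
\[ f(4t)\le \frac{C}{V_{0,h}(\sqrt t)}+C\,t f(t)^2, \]
where $V_{0,h}$ is the smallest of the weighted volume functions of the ends. The function $f$ is decreasing and integrable, so $tf(t)\to0$ and the last term can be absorbed. This determines $f$. In a triple convolution one factor takes at least a third of the time, and the three choices of that factor give the three cross terms of the theorem.

Apart from classical facts on Dirichlet forms and parabolic equations, we quote only Theorem \ref{GyS}, which concerns one uniform domain and is also the starting point of \cite{DS}. No result of \cite{DS} or of \cite{GS1,GS2,GS3,GS5,GS6} enters the proof.

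Section \ref{setup} fixes the setting. Section \ref{profile} constructs $h$, Section \ref{estimates} proves the theorem, and Section \ref{examples} returns to the cones. Appendix \ref{local} proves two local estimates, and Appendix \ref{earlier} records where the ideas come from.

\section{Set-up and notation}\label{setup}

Positive constants $c,C$ may depend on the geometric data and on $h$, and may change from line to line. We write $A\approx B$ if $cB\le A\le CB$. We write $A\asymp B$ if the same holds once the exponents of the Gaussian factors are multiplied by positive constants, which may differ in the two bounds. When both sides contain Gaussian factors, this is required for every choice of such constants on either side.

\subsection{The manifold \texorpdfstring{$M$}{M} and the domain \texorpdfstring{$\Omega$}{Omega}}
Let $M$ be a connected, metrically complete Riemannian manifold with boundary $\delta M$ and distance $d$. Let $\mu$ be a measure on $M$ with smooth positive density. Put $\cE(v,w)=\int\nabla v\cdot\nabla w\,d\mu$ and $\cE(v)=\cE(v,v)$. For an open set $U\subset M$, which may contain points of $\delta M$, let $W_0(U)$ be the closure of $\mathcal C_c^\infty(U)$ for the norm $(\cE(v)+\int v^2d\mu)^{1/2}$. Let $p_U$ be the heat kernel of $(\cE,W_0(U))$. Functions on $U$ are extended by zero.

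We study $p=p_\Omega$, where $\Omega\subset M$ is open and $\partial\Omega=M\setminus\Omega$ is a non-empty subset of $\delta M$. Thus $p$ satisfies the Dirichlet condition on $\partial\Omega$ and the Neumann condition on $\delta M\cap\Omega$.

\smallskip
\noindent\emph{Condition (*):} The connected components of $\partial\Omega$ form a locally finite family of smooth codimension $1$ submanifolds with boundary.
\smallskip

This condition is used only for the following standard inequality, whose proof is recalled in Appendix \ref{local}.

\begin{lem}\label{Friedrichs}
For each compact $A\subset M$ there is a constant $C$ such that $\int_A v^2d\mu\le C\cE(v)$ for all $v\in W_0(\Omega)$.
\end{lem}

\begin{defin}
Let $U$ be open in a weighted manifold, let $D$ be relatively open in $\overline U$, and let $I$ be an open interval. A function $v$ on $I\times(D\cap U)$ is a \emph{solution in $I\times D$ vanishing along $\partial U$} if
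\begin{itemize}
\item $\psi v\in L^2_{\rm loc}(I;W_0(U))$ for every Lipschitz $\psi$ with compact support in $D$;
\item $\frac{d}{dt}\int v\zeta\,d\mu=-\cE(v,\zeta)$ in the sense of distributions, for every $\zeta\in W_0(U)$ with compact support in $D$.
\end{itemize}
A time-independent solution with $D=\overline U$ is a \emph{harmonic function on $U$ vanishing along $\partial U$}. We always use the continuous versions of solutions.
\end{defin}

\subsection{Finitely many ends}
A complete weighted manifold $N$ is \emph{Harnack} if volume doubling and the Poincar\'e inequality hold uniformly on all balls. This is equivalent to the uniform parabolic Harnack inequality \cite{Asp}. A domain $U\subset N$ is \emph{uniform} if any $x,y\in U$ are joined by a curve in $U$ of length at most $Cd_N(x,y)$, each point of which is at distance at least $c\min\{\ell_1,\ell_2\}$ from $N\setminus U$. Here $\ell_1,\ell_2$ are the lengths of the two arcs into which the point divides the curve. In this case the length distance $d_U$ is comparable to $d_N$ and extends to $\overline U$.

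We assume that $M=M_1\#\cdots\#M_k$, where the $M_i$ are complete non-compact weighted manifolds with boundary. This means that $M=K\sqcup E_1\sqcup\dots\sqcup E_k$, where $K$ is compact, the $E_i$ are the components of $M\setminus K$, and $E_i$ is isometric, as a weighted manifold, to the complement of a compact set $K_i\subset M_i$. As in \cite{DS}, each $\partial E_i$ is a compact hypersurface and $K$ is not a single point. Put $U_i=\Omega\cap E_i$. The hypotheses are:
\begin{itemize}
\item[(H1)] Each $M_i$ is a Harnack manifold.
\item[(H2)] Each $U_i$ is uniform in $M_i$.
\end{itemize}

The following result is contained in Theorems 4.1, 4.17, 5.9 and 5.11 of \cite{GyS}.

\begin{thm}[Gyrya and Saloff-Coste]\label{GyS}
Let $U$ be an unbounded uniform domain in a complete weighted Harnack manifold, and suppose that $\partial U$ contains a piece of a hypersurface. Then there is a positive harmonic function $u$ on $U$ vanishing along $\partial U$, called the profile of $U$. Write $B_U(x,r)$ for the $d_U$-balls in $\overline U$ and put $\nu(x,r)=\int_{B_U(x,r)\cap U}u^2d\mu$.
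\begin{enumerate}[(a)]
\item $\nu(x,2r)\le C\nu(x,r)$ for all $x\in\overline U$ and $r>0$.
\item For all $t>0$ and $x,y\in U$,
\[ p_U(t,x,y)\asymp\frac{u(x)u(y)}{\nu(x,\sqrt t)}\,e^{-d_U(x,y)^2/t}.\]
\item Every solution $v\ge0$ in $(s,s+4r^2)\times B_U(x,2r)$ vanishing along $\partial U$ satisfies
\[ \sup_{(s+r^2,s+2r^2)\times B_U(x,r)}\frac vu\le C\inf_{(s+3r^2,s+4r^2)\times B_U(x,r)}\frac vu .\]
\end{enumerate}
\end{thm}

Part (c) is the statement that $(U,u^2\mu)$ is a Harnack space \cite[Theorem 5.9]{GyS}, read through the unitary map $v\mapsto v/u$, which identifies the two Dirichlet forms \cite[Proposition 5.7]{GyS}.

Let $u_i$, $d_i$, $B_i$, $\nu_i(x,r)$ be these objects for $U_i\subset M_i$. Fix $o_i\in\partial E_i$ and put
\[ \nu_i(r)=\nu_i(o_i,r),\qquad \nu_0(r)=\min_{1\le i\le k}\nu_i(r),\qquad \rho(x)=d(x,K),\qquad |x|=\sup_{z\in K}d(x,z).\]
Set $i_x=i$ for $x\in U_i$ and $i_x=0$ for $x\in K$. Let $d_+(x,y)$ and $d_\emptyset(x,y)$ be the infima of the lengths of curves from $x$ to $y$ that meet $K$ and that avoid $K$, respectively, with $\inf\emptyset=+\infty$. We record two elementary consequences of the hypotheses.

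\begin{itemize}
\item[(C1)] The functions $\nu_0,\dots,\nu_k$ are doubling, and for some $\kappa>0$,
\[ \nu_i(x,r)\le C\big(1+d_i(x,y)/r\big)^\kappa\,\nu_i(y,r).\]
So the center of a ball of radius $\sqrt t$ can be moved a distance $O(R)$ in the presence of a factor $e^{-R^2/t}$, without changing an estimate in the sense of $\asymp$.
\item[(C2)] On $U_i$ we have $d_{M_i}\le d_\emptyset\le d_i\le Cd_{M_i}$ and $\rho(x)=d_{M_i}(x,K_i)$. Hence $d_\emptyset\approx d_i$ and $|x|\approx1+\rho(x)\approx1+d_i(o_i,x)$ there. For all $x,y\in M$, we have $|x|\ge\frac12\diam K>0$ and $\big|d_+(x,y)-|x|-|y|\big|\le2\diam K$.
\end{itemize}

Finally, put $U_*=\Omega\setminus K=\bigcup_iU_i$ and $L=\{\rho\le2\}$. Let $u$ be the function equal to $u_i$ on $U_i$ and to $0$ on $K$. By (C2), $\psi u\in W_0(U_*)$ for every Lipschitz $\psi$ with compact support in $M$.

\section{Construction of a Profile for \texorpdfstring{$\Omega$}{Omega}}\label{profile}

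A \emph{profile for $\Omega$} is a positive harmonic function $h$ on $\Omega$, vanishing along $\partial\Omega$, such that $h\ge cu$ for some $c>0$. These are exactly the properties in \cite[Theorem 3.1]{DS}. Our estimates hold for every profile, and so in particular for the one constructed there.

\subsection{Existence}

\begin{thm}\label{exist}
There is a profile for $\Omega$.
\end{thm}

\begin{proof}
Let $\mathcal H$ be the completion of $\mathcal C_c^\infty(\Omega)$ for the norm $\cE^{1/2}$. By Lemma \ref{Friedrichs}, $\mathcal H$ is a Hilbert space of functions, and multiplication by a compactly supported Lipschitz function maps it continuously into $W_0(\Omega)$. It is the extended Dirichlet space of \cite[Section 1.5]{FOT}, so it is stable under $w\mapsto w_-=\max\{-w,0\}$.

Fix a non-negative $\chi\in\mathcal C_c^\infty(M)$ equal to $1$ near $K$. The functional $\ell(\phi)=\cE(u,\chi\phi)$ is bounded on $\mathcal H$. It equals $\cE(u,\phi)$ for $\phi\in\mathcal C_c^\infty(\Omega)$, because $u$ is harmonic in $U_*$. The Riesz representation theorem gives $w\in\mathcal H$ with $\cE(w,\cdot)=-\ell$. Then $h=u+w$ is harmonic on $\Omega$ and vanishes along $\partial\Omega$.

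Let $0\le\phi\in\mathcal H$ and $\eta=\chi\phi$. The function $\min\{\eps\eta,u\}$ belongs to $W_0(U_*)$ and has bounded support, so
\[ 0=\eps^{-1}\cE\big(u,\min\{\eps\eta,u\}\big)\ge\int_{\{u>\eps\eta\}}\nabla u\cdot\nabla\eta\,d\mu\longrightarrow\ell(\phi)\qquad(\eps\downarrow0).\]
Hence $\cE(w_-)=-\cE(w,w_-)=\ell(w_-)\le0$, and so $h\ge u$. Since $\Omega$ is connected, $h>0$ by the local Harnack inequality.
\end{proof}

\subsection{Relationship between \texorpdfstring{$h$}{h} and the \texorpdfstring{$u_i$}{profiles of the ends}}
From now on $h$ is any profile for $\Omega$. For $1\le i\le k$ put
\[ V_{i,h}(x,r)=\int_{B_i(x,r)\cap U_i}h^2d\mu,\qquad V_{i,h}(r)=V_{i,h}(o_i,r),\qquad V_{0,h}(r)=\min_{1\le i\le k}V_{i,h}(r).\]

\begin{lem}\label{compare}
We have $h\approx u_i$ on $U_i\cap\{\rho\ge1\}$. For each $r_0>0$, we have $V_{i,h}(x,r)\approx\nu_i(x,r)$ for all $x\in\overline U_i$ and $r\ge r_0$.
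\end{lem}

\begin{proof}
The lower bounds follow from $h\ge cu$. Fix $z_0\in U_i$, and let $y\in U_i$ with $R=\rho(y)\ge1$. The ball $B_i(y,R)$ avoids $K$, so $h$ is a solution there vanishing along $\partial U_i$. Theorem \ref{GyS}(c) gives $h/u_i\ge c\,h(y)/u_i(y)$ on $B=B_i(y,R/2)\cap U_i$. For $z\in B$ we have $d_i(z_0,z)\le CR$, so Theorem \ref{GyS}(b) and (C1) give
\[ p_{U_i}(R^2,z_0,z)\ge c\,\frac{u_i(z_0)u_i(z)}{\nu_i(y,R/2)}.\]
The Dirichlet heat semigroup does not increase a positive harmonic function. Therefore
\[ h(z_0)\ge\int_Bp_{U_i}(R^2,z_0,z)h(z)\,d\mu(z)\ge c\,u_i(z_0)\frac{h(y)}{u_i(y)},\]
which is the first claim. For the second, only balls $B_i(x,r)$ that meet $L$ need attention. For these, doubling gives $\nu_i(x,r)\ge c\,\nu_i(r_0)$, while $\int_Lh^2d\mu<\infty$.
\end{proof}

\section{Heat Kernel Estimates}\label{estimates}

\subsection{The \texorpdfstring{$h$}{h}-transform space}
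Let $m=h^2\mu$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega,m)$. Put
\[ p_h(t,x,y)=\frac{p(t,x,y)}{h(x)h(y)},\qquad q(t,x,y)=\frac{p_{U_*}(t,x,y)}{h(x)h(y)}.\]
These are the kernels, with respect to $m$, of symmetric sub-Markov semigroups $P_t$ and $Q_t$, and $0\le q\le p_h$. The corresponding Dirichlet form is $\cE_h(v)=\cE(hv)=\int|\nabla v|^2dm$, with domain $\cF=h^{-1}W_0(\Omega)$ for $P_t$ and $\cF_*=h^{-1}W_0(U_*)$ for $Q_t$. Define
\[ g=\one_L\in L^2(m),\qquad a_y(t)=Q_tg(y),\qquad f(t)=\langle P_tg,g\rangle=\|P_{t/2}g\|^2 .\]

We need the following local Harnack inequality, proved in Appendix \ref{local}.

\begin{lem}\label{Harnack}
Let $D\subset M$ be open and connected, let $A\subset D$ be compact, and let $\eps>0$. There is a constant $C$ such that, for every $t\in\mathbb R$, every solution $v\ge0$ in $(t-\eps,\infty)\times D$ vanishing along $\partial\Omega$ satisfies
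\[ \frac{v(t,y)}{h(y)}\le C\,\frac{v(s,z)}{h(z)}\qquad\text{for } y,z\in A\cap\Omega,\quad t+\eps\le s\le t+2\eps .\]
\end{lem}

In particular, for each compact $A\subset M$ and each $\eps>0$,
\begin{equation}\label{move}
p_h(t,x,y)\le Cp_h(t+\eps,x',y)\qquad(t\ge\eps,\ \ x,x'\in A\cap\Omega,\ \ y\in\Omega).
\end{equation}
Using \eqref{move} once in each variable, with $\eps/3$ in place of $\eps$, shows that $p_h(\eps,\cdot,\cdot)\ge c$ on $L\times L$. Integrating \eqref{move} over $x',y\in L$ bounds $P_tg$ on $L$. Thus
\begin{equation}\label{center}
P_\eps\phi\ge c\,\langle\phi,g\rangle\,g\quad\text{for }\phi\ge0,\qquad\qquad P_tg\le Cf(t+\eps)\quad\text{on $L$, for }t\ge\eps .
\end{equation}

\begin{lem}\label{ends}
Fix $0<s_0<s_1$.
\begin{enumerate}[(i)]
\item $a_y(s)\asymp e^{-|y|^2/s}/\nu_{i_y}(\sqrt s)$ for $\rho(y)\ge3$ and all $s>0$.
\item $a_y(s)\ge c$ for $1\le\rho(y)\le2$ and $s_0\le s\le s_1$.
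\item $\langle Q_sg,g\rangle\approx1/\nu_0(\sqrt s)$ for $s\ge s_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta=u/h$. It is bounded, and $\theta\approx1$ on $\{\rho\ge1\}$ by Lemma \ref{compare}. By Theorem \ref{GyS}(b),
\begin{equation}\label{q}
q(s,z,y)\asymp\frac{\theta(z)\theta(y)}{\nu_j(z,\sqrt s)}\,e^{-d_j(z,y)^2/s}\qquad(z,y\in U_j),
\end{equation}
and $q$ vanishes between different ends. Let $z\in L\cap U_j$, so that $d_j(o_j,z)\le C$. In case (i) we have $d_j(z,y)\approx|y|\ge3$. In cases (ii) and (iii) we have $y\in L$, so $d_j(z,y)\le C\sqrt s$. In every case (C1) lets us replace $\nu_j(z,\sqrt s)$ by $\nu_j(\sqrt s)$. Now integrate in $z$, using $0<\int_{L\cap U_j}\theta\,dm<\infty$. For (iii), also integrate in $y$ and sum over $j$.
\end{proof}

\subsection{Comparison with a convolution}
Fix $\tau=1/8$. For $0\le\phi\in L^2(m)$ put
\[ \Gamma_t\phi=\int_0^t\langle P_s\phi,g\rangle\,Q_{t-s}g\,ds\quad(t>0),\qquad \Gamma_t\phi=0\quad(t\le0).\]
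This is the solution of the Dirichlet heat equation in $U_*$ with zero initial data and source $\langle P_t\phi,g\rangle g$.

\begin{prop}\label{comparison}
For all $0\le\phi\in L^2(m)$ and $t>0$, the following hold on $\Omega\setminus L$, with constants independent of $\phi$ and $t$.
\begin{enumerate}[(a)]
\item $P_t\phi\le Q_t\phi+C\,\Gamma_{t+\tau}\phi$.
\item If $k\ge2$, then $P_t\phi\ge c\,\Gamma_{t-\tau}\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F(s)=\langle P_s\phi,g\rangle$. All the functions in the statement are continuous on $\Omega\setminus L$, so it is enough to argue almost everywhere.

\emph{Proof of (a):} Let $\eps=\tau/3$ and $w(t)=P_t\phi-Q_t\phi\ge0$. We have $\int_0^\infty\cE_h(w(t))\,dt<\infty$, and $w(t)\to0$ in $L^2(U_*,m)$ as $t\downarrow0$. Hence, if we set $w(t)=0$ for $t\le0$, then $hw$ is a solution in $\mathbb R\times E_j$ vanishing along $\partial\Omega$. Apply Lemma \ref{Harnack} with $D=E_j$ and $A=E_j\cap\{1\le\rho\le2\}$, and average over $z\in A$. This gives
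\[ w(t,y)\le CF(s)\qquad(1\le\rho(y)\le2,\quad t>0,\quad t+\eps\le s\le t+2\eps).\]
For these $y$, Lemma \ref{ends}(ii) yields
\[ \Gamma_{t+\tau}\phi(y)\ge\int_{t+\eps}^{t+2\eps}F(s)\,a_y(t+\tau-s)\,ds\ge c\,w(t,y).\]
So, for a fixed large $C_0$, the function $v(t)=w(t)-C_0\Gamma_{t+\tau}\phi$ is non-positive on $\{1\le\rho\le2\}$ for all $t>0$. It solves the heat equation outside $L$.

We conclude by the maximum principle. Since $F$ is bounded and smooth on $(0,\infty)$, the map $t\mapsto v(t)\in\cF$ is continuously differentiable in $L^2(m)$ for $t>0$. The function
\[ \zeta=v_+\one_{\Omega\setminus L}=v_+\cdot\min\{1,(\rho-1)_+\}\]
belongs to $\cF_*$ and vanishes on $L$. Therefore
\[ \frac12\frac d{dt}\|\zeta\|^2=\langle\partial_tv,\zeta\rangle=-\cE_h(v,\zeta)=-\cE_h(\zeta)\le0 .\]
Also $0\le\zeta\le w\one_{U_*}\to0$ in $L^2(m)$ as $t\downarrow0$. Hence $\zeta=0$.

\emph{Proof of (b):} Let $\eps=\tau/2$ and $t>\tau$. Fix $j$, and let $Q^j_t\le P_t$ be the semigroup whose kernel is $q$ restricted to $U_j\times U_j$. The set $S=L\setminus E_j$ has positive measure because $k\ge2$, and $Q^j_\eps$ annihilates functions supported in $S$. Two applications of the first inequality in \eqref{center} give, for $\psi\ge0$,
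\[ (P_\eps-Q^j_\eps)P_\eps\psi\ge P_\eps(\one_SP_\eps\psi)\ge c\,\langle\psi,g\rangle\,g .\]
Put $\Psi(s)=Q^j_{t-s}P_s\phi$, so that $0\le\Psi(s)\le P_t\phi$. For $0<s<t-\tau$,
\[ \Psi(s+2\eps)-\Psi(s+\eps)=Q^j_{t-\tau-s}(P_\eps-Q^j_\eps)P_\eps P_s\phi\ge c\,F(s)\,Q^j_{t-\tau-s}g .\]
Integrate over $s\in(0,t-\tau)$. The left side telescopes to $\int_{t-\eps}^t\Psi-\int_\eps^{2\eps}\Psi\le\eps P_t\phi$. On $U_j$, the right side gives $c\,\Gamma_{t-\tau}\phi$.
\end{proof}

\subsection{The estimate at the center}

\begin{prop}\label{central}
The function $f$ is integrable on $(0,\infty)$. For each $t_0>0$, we have $f(t)\approx1/\nu_0(\sqrt t)$ for $t\ge t_0$.
\end{prop}

\begin{proof}
For $\lambda>0$, the resolvent $v=\int_0^\infty e^{-\lambda s}P_sg\,ds$ satisfies
\[ \cE_h(v)\le\langle g,v\rangle\le C\,\cE_h(v)^{1/2},\]
where the second inequality is Lemma \ref{Friedrichs} applied to $hv$. Thus $\langle g,v\rangle\le C^2$, and letting $\lambda\downarrow0$ shows that $f$ is integrable. Since $f$ is decreasing, $tf(t)\to0$ as $t\to\infty$.

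The lower bound follows from $Q_t\le P_t$ and Lemma \ref{ends}(iii). For the upper bound, put $\beta(s)=\|Q_sg\|$. This function is decreasing, and $\beta(s)^2=\langle Q_{2s}g,g\rangle\le f(2s)$. Let $t\ge1$. Take $\phi=g$ in Proposition \ref{comparison}(a), take norms, and split the time integral at $s=t$:
\begin{align*}
\|\one_{\Omega\setminus L}P_{2t}g\|&\le\beta(2t)+C\int_0^{2t+\tau}f(s)\,\beta(2t+\tau-s)\,ds\\
&\le\beta(t)+C\beta(t)\int_0^\infty f+Cf(t)\int_0^{2t}\beta\\
&\le C\beta(t)+C\sqrt t\,f(t).
\end{align*}
The last step is the Cauchy--Schwarz inequality, since $\beta^2$ is integrable. By \eqref{center}, we also have $\|\one_LP_{2t}g\|\le Cf(t)$. Squaring and using Lemma \ref{ends}(iii), we obtain
\begin{equation}\label{quadratic}
f(4t)=\|P_{2t}g\|^2\le\frac C{\nu_0(\sqrt t)}+C\,tf(t)^2 .
\end{equation}
Put $\Lambda(t)=\nu_0(\sqrt t)f(t)$. Since $\nu_0$ is doubling and $tf(t)\to0$, \eqref{quadratic} gives $\Lambda(4t)\le C+\frac12\Lambda(t)$ for all large $t$. As $\Lambda$ is locally bounded, it is bounded on $[t_0,\infty)$.
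\end{proof}

\subsection{The main theorem}

\begin{defin}
For $x\in\Omega$ and $t>0$, let
\[ H_h(x,t)=\min\bigg\{1,\ \frac{|x|^2}{V_{i_x,h}(|x|)}+\Big(\int_{|x|^2}^t\frac{ds}{V_{i_x,h}(\sqrt s)}\Big)_+\bigg\}.\]
\end{defin}

\begin{lem}\label{H}
For all $y\in\Omega$ and $t>0$, we have $H_h(y,2t)\approx H_h(y,t)$. If $\rho(y)\ge3$, then
\[ \int_0^ta_y(s)\,ds\asymp H_h(y,t)\,e^{-|y|^2/t}.\]
\end{lem}

\begin{proof}
Put $R=|y|$, $\nu=\nu_{i_y}$ and $J(t)=\int_{R^2/2}^{\max\{t,R^2\}}ds/\nu(\sqrt s)$. The interval $[R^2/2,R^2]$ contributes an amount comparable to $R^2/\nu(R)$, and $J\le C$ by Proposition \ref{central}. So $H_h(y,t)\approx J(t)$ by Lemma \ref{compare}. Since $\nu$ is non-decreasing, $J(t)\le J(2t)\le3J(t)$.

By Lemma \ref{ends}(i), it remains to estimate $I=\int_0^te^{-bR^2/s}\,ds/\nu(\sqrt s)$ for fixed $b>0$. For $s\le t$ we have $e^{-bR^2/s}\le e^{-bR^2/(2t)}e^{-bR^2/(2s)}$. For $s\le R^2$, doubling gives $e^{-bR^2/(2s)}/\nu(\sqrt s)\le C/\nu(R)$. Hence $I\le CJ(t)e^{-bR^2/(2t)}$. Conversely, if $t\ge R^2$, integration over $[R^2/2,t]$ gives $I\ge e^{-2b}J(t)$. If $t<R^2$, integration over $[t/2,t]$ gives
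\[ I\ge\frac t{2\nu(R)}\,e^{-2bR^2/t}\ge\frac{R^2}{2\nu(R)}\,e^{-(2b+1)R^2/t}\ge cJ(t)\,e^{-(2b+1)R^2/t}.\qedhere\]
\end{proof}

\begin{thm}[Dautenhahn and Saloff-Coste]\label{main}
Let $M=M_1\#\cdots\#M_k$ and $\Omega$ be as in Section \ref{setup}, with $\partial\Omega\ne\emptyset$. Assume (*), (H1) and (H2), and let $h$ be a profile for $\Omega$. Then, for all $t>1$ and $x,y\in\Omega$,
\begin{align*}
p(t,x,y)\asymp{}&h(x)h(y)\Bigg[\frac{e^{-d_\emptyset(x,y)^2/t}}{\sqrt{V_{i_x,h}(x,\sqrt t)\,V_{i_y,h}(y,\sqrt t)}}\\
&+\bigg(\frac{H_h(x,t)H_h(y,t)}{V_{0,h}(\sqrt t)}+\frac{H_h(y,t)}{V_{i_x,h}(\sqrt t)}+\frac{H_h(x,t)}{V_{i_y,h}(\sqrt t)}\bigg)e^{-d_+(x,y)^2/t}\Bigg].
\end{align*}
The first term is $0$ unless $x$ and $y$ lie in the same end.
\end{thm}

\begin{proof}
Denote the bracket by $\cR=\cR_\emptyset+\cR_+$, one term for each line. We must show that $p_h\asymp\cR$. For $t\ge1/2$, Lemma \ref{compare} and (C2) allow us to replace $V_{i,h}$ by $\nu_i$ and $d_+^2$ by $|x|^2+|y|^2$. By doubling and Lemma \ref{H}, multiplying $t$ by a factor between $1/2$ and $2$ does not change $\cR$ in the sense of $\asymp$.

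\emph{Step 1 (Both points far from $K$):} Let $\rho(x),\rho(y)\ge3$ and $t\ge1/2$. By \eqref{q}, (C1) and (C2), we have $q\asymp\cR_\emptyset$.

Write $(f_1*f_2)(t)=\int_0^tf_1(s)f_2(t-s)\,ds$, understood as $0$ for $t\le0$, and put $F_x(s)=P_sg(x)$. Apply Proposition \ref{comparison} to $\phi=g$. Apply it again to normalized indicator functions of balls shrinking to $x$; the limit is justified because $P_sg$ is continuous and bounded by $1$. We obtain
\begin{gather*}
c\,(f*a_x)(s-\tau)\le F_x(s)\le a_x(s)+C(f*a_x)(s+\tau),\\
c\,(F_x*a_y)(t-\tau)\le p_h(t,x,y)\le q(t,x,y)+C(F_x*a_y)(t+\tau),
\end{gather*}
the lower bounds being for $k\ge2$. Substituting the first line into the second gives
\begin{align}
p_h(t,x,y)&\le q(t,x,y)+C(a_x*a_y)(t+\tau)+C(a_x*f*a_y)(t+2\tau),\label{up}\\
p_h(t,x,y)&\ge c\,(a_x*f*a_y)(t-2\tau)\qquad\text{if }k\ge2.\label{low}
\end{align}
All the times $T$ occurring here lie in $[t/2,2t]$.

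Among three times with sum $T$, one is at least $T/3$. So any non-negative functions $f_1,f_2,f_3$ satisfy
\[ \max_l\ \inf_{[T/3,T]}f_l\ \prod_{n\ne l}\int_0^{T/3}f_n\ \le\ (f_1*f_2*f_3)(T)\ \le\ \sum_l\ \sup_{[T/3,T]}f_l\ \prod_{n\ne l}\int_0^Tf_n .\]
For $s\in[T/3,T]$, Proposition \ref{central} and Lemmas \ref{ends} and \ref{H} give
\[ f(s)\approx\frac1{\nu_0(\sqrt t)},\qquad\int_0^sf\approx1,\qquad a_x(s)\asymp\frac{e^{-|x|^2/t}}{\nu_{i_x}(\sqrt t)},\qquad\int_0^sa_x\asymp H_h(x,t)e^{-|x|^2/t},\]
and likewise for $y$. Hence $(a_x*f*a_y)(T)\asymp\cR_+$. Splitting the integral at $T/2$ bounds $(a_x*a_y)(T)$ by the last two terms of $\cR_+$ in the same way.

Now \eqref{up} is the desired upper bound. For $k\ge2$, the lower bound follows from \eqref{low} and $p_h\ge q$. For $k=1$, the inequality $p_h\ge q$ suffices. Indeed, in that case $\nu_0=\nu_1$, $H_h\le1$ and $d_\emptyset(x,y)\le C(|x|+|y|)$, so (C1) gives $\cR\asymp\cR_\emptyset$.

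\emph{Step 2 (Points near $K$):} Fix $o\in\Omega$ with $\rho(o)=3$, and let $\rho(x)\le3$. By \eqref{move},
\[ c\,p_h(t-\tau,o,y)\le p_h(t,x,y)\le Cp_h(t+\tau,o,y)\qquad(t\ge1/2,\ y\in\Omega).\]
On the other hand, $|x|\approx1$, $H_h(x,t)\approx1$ and $\nu_{i_x}\ge\nu_0$. Therefore
\[ \cR_+(t,x,y)\asymp\bigg(\frac{H_h(y,t)}{\nu_0(\sqrt t)}+\frac1{\nu_{i_y}(\sqrt t)}\bigg)e^{-|y|^2/t}.\]
Since $d_\emptyset(x,y)\ge|y|-C$, (C1) shows that $\cR_\emptyset$ is absorbed by the second term on the right. The right side does not involve $x$, so $\cR(t,x,y)\asymp\cR(t,o,y)$.

Both $p_h$ and $\cR$ are symmetric in $x$ and $y$. We may thus replace each point of the pair that lies in $\{\rho\le3\}$ by $o$, shifting time by at most $2\tau=1/4$ in total. For $t>1$, this reduces the theorem to Step 1.
\end{proof}

\begin{rem}
The inequality in Lemma \ref{Friedrichs} is equivalent to the non-parabolicity of $\Omega$, and (*) was used nowhere else. Under (H1) and (H2), the proof therefore applies to any closed set $\partial\Omega\subset\delta M$, including the empty set, for which $\Omega$ is non-parabolic.
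\end{rem}

\section{Examples}\label{examples}

\begin{example}
Consider the Dirichlet cones of the introduction, treated in \cite[Section 5]{DS}. Put $\lambda_i=\pi/\alpha_i$ and $\lambda=\min_i\lambda_i$. Along the bisector of the $i$-th cone, $h(x)\approx|x|^{\lambda_i}$. Consequently $V_{i,h}(r)\approx r^{2+2\lambda_i}$ for $r\ge1$, and $H_h(x,t)\approx|x|^{-2\lambda_i}$ in that cone. Proposition \ref{central} gives $f(t)\approx t^{-1-\lambda}$ for $t\ge1$. If $x$ and $y$ lie on the bisectors of distinct cones $i$ and $j$, and $|x|,|y|\le\sqrt t$, then for $t>1$
\[ p(t,x,y)\approx\frac1{t^{1+\lambda}|x|^{\lambda_i}|y|^{\lambda_j}}+\frac{|x|^{\lambda_i}}{t^{1+\lambda_i}|y|^{\lambda_j}}+\frac{|y|^{\lambda_j}}{t^{1+\lambda_j}|x|^{\lambda_i}}.\]
The three terms arise when the long time interval is assigned to $f$, to $a_x$ and to $a_y$, respectively.
\end{example}

\appendix

\section{Local estimates}\label{local}

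\begin{proof}[Proof of Lemma \ref{Friedrichs}]
By (*), some closed coordinate cube has a face contained in $\partial\Omega$. For $v\in\mathcal C_c^\infty(\Omega)$, integration along segments starting on that face proves the inequality on the cube. Suppose it holds on a set $B$, and let $B'$ be a coordinate ball or half-ball with $\mu(B\cap B')>0$. The Poincar\'e inequality on $B'$ gives
\[ \int_{B'}v^2d\mu\le C\int_{B\cap B'}v^2d\mu+C\cE(v),\]
so the inequality also holds on $B'$. Since $M$ is connected, finitely many such steps cover $A$. The general case follows by density.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Harnack}]
We claim that each $\xi\in D$ has a neighborhood in which $v/h$ satisfies the parabolic Harnack inequality on all small balls, with a constant independent of $v$. The lemma then follows by the usual chaining. Enlarge $A$ to a compact connected subset of $D$, cover it by finitely many such neighborhoods, and join $(t,y)$ to $(s,z)$ by a bounded number of small cylinders.

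If $\xi\notin\delta M$, then $h\approx1$ near $\xi$, and the claim is Moser's theorem \cite{Moser}. If $\xi\in\delta M$, use a chart to identify a small neighborhood $O$ of $\xi$ with a relatively open subset of the closed half-space $N=\{x_n\ge0\}$. Extend the metric and the weight from $O$ to $N$ so that they are Euclidean outside a compact set. They are then uniformly comparable to the Euclidean ones, so $N$ is Harnack.

The set $U=\{x_n>0\}\cup(O\cap\Omega)$ is uniform in $N$, as one sees by joining points along circular arcs or lines orthogonal to $\{x_n=0\}$. Let $u_\xi$ be its profile. Since $U$ and $\Omega$ coincide in $O$, Theorem \ref{GyS}(c) gives the parabolic Harnack inequality for $v/u_\xi$ on small balls near $\xi$. Applied to the solution $h$, it also gives $h\approx u_\xi$ near $\xi$. The claim follows.
\end{proof}

\section{Connection with earlier results}\label{earlier}

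Theorem \ref{main} is due to \cite{DS}, and the form of the estimate is due to \cite{GS1,GS5}. The use of an $h$-transform follows those papers and \cite{GyS}. Obtaining a global harmonic function by correcting harmonic functions on the ends goes back to Li and Tam \cite{LT} and to Sung, Tam and Wang \cite{STW}; Theorem \ref{exist} is a Hilbert space version of that construction. Local Harnack inequalities of the kind in Lemma \ref{Harnack} are developed in much greater generality in \cite{LS}.

The closest antecedent of Proposition \ref{comparison} is \cite[Theorem 3.5]{GS5}. That theorem also reduces the problem to the heat kernel at the center, and it too splits time according to which part of the path is long. It is expressed through hitting probabilities and their time derivatives, which must then be estimated. Here the barrier $\Gamma_t$ takes their place and is built from the Dirichlet kernels alone. The maximum principle used in part (a) is classical. The telescoping in part (b) is an analytic form of the last-exit decomposition.

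In \cite{GS5}, the upper bound at the center comes from the Faber--Krahn inequalities of \cite{GS6}. The recent work on glued graphs \cite{DS2,DS3} follows the same plan of combining Faber--Krahn inequalities with hitting estimates. For parabolic connected sums, \cite{GIS} uses an integrated resolvent instead. We are not aware of an earlier use of the quadratic inequality \eqref{quadratic} in this problem. Our argument needs $f$ to be integrable, so it does not address the parabolic case.

\end{document}
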